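\documentclass[aps,prl,twocolumn,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{Tr}}

\begin{document}
\title{A sharp crosstalk threshold for fiber array atom quantum computing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fiber array gives every atom in a tweezer array its own control channel. The accuracy of parallel gates is then limited by light from the other channels, by interference between the beams, and by light shifts. Here we prove that these errors, when static, need be neither small nor known. Suppose that each atom receives a bounded total power and is driven more strongly by its own fiber than by any other single fiber. Then a randomly coded phase modulation applies an arbitrary, independent single-qubit gate to every atom with error $\delta$, in a time polylogarithmic in $1/\delta$ and independent of the number of atoms. The threshold of $100\%$ pairwise crosstalk is sharp. For deterministic programs of size-independent duration, the sharp threshold is instead $100\%$ summed crosstalk. Below it, a layer of Clifford+$T$ gates takes time $O(\log^2(1/\delta))$. Without light shifts and detunings it takes time $\Theta(\log(1/\delta))$, which is optimal. These results are theoretical, and they use only the phase control that the architecture already provides.
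\end{abstract}

\maketitle

\section{Introduction}

Optical tweezer arrays now hold thousands of atoms \cite{manetsch} and run circuits on physical and encoded qubits \cite{graham,bluvstein}. To run such circuits quickly, one must apply different gates to different atoms at the same time. Li \emph{et al.}\ \cite{li} achieved this by delivering the trap and the Raman light of each atom through one fiber of a fiber array. They measured a fidelity of 0.9966(3) for individually addressed gates and 0.9961(4) for simultaneous gates on four atoms. They attributed the errors mainly to variations of the Rabi frequency and of the light shift, and identified crosstalk as the limit on further improvement of parallel gates. A recent roadmap quotes fidelities up to $99.9\%$ for individual addressing \cite{roadmap}. For scaling, it matters how good the optics must be, and whether this requirement tightens as the array grows and the target error falls.

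Two kinds of remedy are in use. The first measures the crosstalk and compensates it with additional fields or optimized pulses \cite{shen,winick,flannery}. It needs the crosstalk matrix, including its phases. The second designs pulses that tolerate the error. Carrier frequency offsets suppress interference between beams \cite{radnaev}, but do not remove the direct Raman drive from a neighboring fiber. Composite pulses protect the neighbors of a single beam \cite{wimperis,merrill,lyc}, in principle to any accuracy, and protect parallel gates against control inhomogeneity \cite{gong}. Crosstalk-robust gate sets cancel pairwise couplings on a given graph at first order \cite{zhou,goldschmidt,yang}. To our knowledge, no earlier scheme reaches arbitrary accuracy under unknown all-to-all crosstalk at a cost independent of the array size.

Here we construct such a scheme for the architecture of Ref.~\cite{li} and determine exactly how much crosstalk it is possible to tolerate. We decompose a layer of gates into steps in which each atom needs only one bit from its own fiber. A short coded block of pulses makes this bit readable in spite of the other fibers. A composite sequence then rounds the imperfect response to the intended rotation. Rabi frequency errors, light shifts, interference and direct crosstalk are all removed together.

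\section{Results}

\subsection{Scheme}

We consider $N$ atoms and $N$ channels. The modulator of channel $j$ sets a complex envelope $e_j(t)$ with $|e_j|\le1$. In Ref.~\cite{li} the two Raman tones are opposite diffraction orders of this modulator, so they carry $e_j$ and its conjugate $\bar e_j$. The two-photon coupling multiplies one tone by the conjugate of the other. With Pauli matrices $X,Y,Z$, the Hamiltonian of atom $i$ is therefore
\begin{equation}\label{model}
\begin{gathered}
H_i=\tfrac12\,(\re\Omega_i\,X+\im\Omega_i\,Y+\Delta_i Z),\\
\Omega_i=F_iF_i',\quad F_i=\sum_j b_{ij}e_j,\quad F_i'=\sum_j c_{ij}e_j,\\
\Delta_i=d_i+\beta_i|F_i|^2+\beta_i'|F_i'|^2 .
\end{gathered}
\end{equation}
The complex transfer coefficients $b_{ij},c_{ij}$, the detunings $d_i$ and the light-shift coefficients $\beta_i,\beta_i'$ are static and unknown. We call the array \emph{shift-free} if all $d_i,\beta_i,\beta_i'$ vanish.

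Channel $j$ alone drives atom $i$ with the coupling $a_{ij}=b_{ij}c_{ij}$. We measure time in units of the inverse of the smallest guaranteed Rabi frequency and assume, for a known constant $K\ge2$,
\begin{equation}\label{bounds}
\begin{gathered}
|a_{ii}|\ge1,\qquad \sum_j|b_{ij}|^2\le K,\qquad \sum_j|c_{ij}|^2\le K,\\
|d_i|\le K,\qquad |\beta_i|,|\beta_i'|\le1 .
\end{gathered}
\end{equation}
Thus $K$ bounds the total power that reaches an atom, and $\sum_j|a_{ij}|\le K$ by the Cauchy--Schwarz inequality. We describe the crosstalk by known upper bounds on its \emph{pairwise} and \emph{summed} values,
\begin{equation}
\max_{i\ne j}\frac{|a_{ij}|}{|a_{ii}|}\le\kappa,\qquad
\max_i\sum_{j\ne i}\frac{|a_{ij}|}{|a_{ii}|}\le\eta .
\end{equation}
For equal addressed Rabi frequencies, the measurements on ten atoms in Ref.~\cite{li} give $\kappa=1.0\%$ and hence $\eta\le9\%$. We assume nothing about the geometry or about which entries are nonzero.

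Write $R_x(\theta)=e^{-i\theta X/2}$ and $R_z(\theta)=e^{-i\theta Z/2}$. Multiplying all envelopes by $e^{i\phi/2}$ conjugates every $H_i$ by $R_z(\phi)$. A $z$ rotation \emph{common to all atoms} is therefore exact and free, as a virtual gate \cite{mckay}. A \emph{word} is a product of pulse blocks and such rotations.

A \emph{layer} is a list of target gates $V_1,\dots,V_N$. A \emph{program} specifies the envelopes without knowledge of the coefficients in Eq.~(\ref{model}). Let $U_i$ be its propagator, including the virtual rotations. The program has \emph{error} $\delta$ if, for every $i$ and up to a global phase,
\begin{equation}\label{error}
\|U_i-R_z(\chi_i)V_iR_z(-\chi_i)\|\le\delta .
\end{equation}
The average gate infidelity is then at most $2\delta^2/3$. The reference phase $\chi_i$ must be the same for all layers of a computation. It is then unobservable when preparation and readout are in the $Z$ basis and the entangling gates are diagonal. A \emph{randomized} program uses a table of random signs, drawn once for the whole computation. For each atom and layer, Eq.~(\ref{error}) must then hold with probability at least $1-\delta$. Throughout, $0<\delta\le1/4$ and $L=\ln(1/\delta)$.

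A special case shows the mechanism. Let the array be shift-free, with $c_{ij}=\bar b_{ij}$ and $|b_{ii}|\approx1$, and choose a \emph{mask} $s\in\{\pm1\}^N$. Play a pulse on the channels with $s_j=+1$, and then play it with the opposite Raman phase on the others. Atom $i$ rotates about the intended axis at the net rate
\[
\Big|\sum_{s_j=+1}b_{ij}\Big|^2-\Big|\sum_{s_j=-1}b_{ij}\Big|^2=s_i(1+x_i).
\]
All crosstalk and interference have become a single amplitude error $x_i$, whatever the value of $N$. The BB1 sequence \cite{wimperis,cummins} built from these pulse pairs performs $R_x(s_i\pi/2)$ with a leading infidelity of $1.2\,x_i^6$. Take $x_i=5\%$, the largest interference modulation reported in Ref.~\cite{li}. The infidelity then falls from $1\times10^{-3}$ to $2\times10^{-8}$, at nine times the pulse area. In the full model, however, the axis is unknown, the light shift cannot be reversed, and the leaked light may outweigh the intended light. We now treat that model.

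\subsection{Selective addressing of an arbitrary set of atoms}

We first ask only that a short block of pulses reveal $s_i$ to atom $i$. For each mask $s$, let $B_s$ be a block of duration at most one. Let $\mathbf n$ be the Bloch vector of $B_s|0\rangle$ at atom $i$, and put $v_s=n_x+in_y$. The subscript $+$ denotes the mask with all signs positive. We call the blocks \emph{markers with margin} $\varepsilon\le1/8$ at this atom if $n_z>0$ and
\begin{equation}\label{marker}
|v_s|^2\le\varepsilon/2,\qquad s_i\re(v_s\bar v_+)\ge\varepsilon|v_+|>0
\end{equation}
for $s=+$ and for every other mask in use. In words, $B_s$ tilts the atom slightly along or against a reference direction, according to its own bit. The size and direction of the tilt can otherwise be unknown.

\begin{proposition}\label{prop}
Let a layer contain $q$ distinct gates. There is a word of
\[
O\big(\min(q,L)\,\varepsilon^{-8}\ln^2(1/\varepsilon)\ln^2(1/\varepsilon\delta)\big)
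\]
markers that satisfies Eq.~(\ref{error}) at every atom where the margin is $\varepsilon$. For fixed $\varepsilon$ in a shift-free array, $O(\min(q,L)L)$ markers suffice. The word uses $O(L)$ masks, determined by the layer and $\delta$. The phase $\chi_i$ depends only on $B_+$.
\end{proposition}

The proof combines quantum signal processing \cite{lyc,gslw} with a way of inverting an unknown block (see Methods). The latter is the revival identity of Cedzich \emph{et al.}\ \cite{cedzich}, which is closely related to universally robust decoupling \cite{genov,dalessandro}. The result is the masked rotation $R_z(s_i\theta)$ on all atoms at once. Arbitrary angles follow from their binary digits.

\subsection{Parallel gates under unknown crosstalk}

It remains to build markers. Reversing the sign of $e_j$ leaves the direct coupling $a_{ij}e_j^2$ unchanged, but reverses the interference of channel $j$ with every other channel. Modulating these signs with Walsh codes, as in spin decoupling \cite{leung}, leaves the mean coupling $\sum_ja_{ij}s_j$. This reveals $s_i$ whenever the summed crosstalk is below one.

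\begin{theorem}\label{det}
Fix $\eta<1$. Every layer with $q$ distinct gates has a deterministic program with error $\delta$ and duration $O(\min(q,L)L^2)$. For shift-free arrays the duration is $O(\min(q,L)L)$. The implied constants depend only on $\eta$ and $K$.
\end{theorem}

The Walsh codes require a number of phase switchings proportional to $N$. Random signs give the same durations with a number of switchings that is polynomial in $L$ and independent of $N$.

When the summed crosstalk exceeds one, the other fibers together can reverse the mean coupling. We then use a process of odd order $r$ in the Raman drive. Its $r$ pulses carry random signs whose product on channel $j$ is $s_j$. On average, only the terms in which all $r$ factors come from one fiber survive. The effective coupling becomes
\begin{equation}\label{power}
\sum_j a_{ij}|a_{ij}|^{r-1}s_j ,
\end{equation}
and the strongest fiber dominates it once $r$ is large enough.

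\begin{theorem}\label{rand}
Fix $\kappa<1$. Every layer has a randomized program with error $\delta$ whose duration and number of phase switchings are $O(L^p)$. The exponent $p$ and the implied constant depend only on $\kappa$ and $K$.
\end{theorem}

For example, Theorem~\ref{rand} covers identical Gaussian spots centered on a lattice of atoms, for any ratio of waist to spacing. Replacing $\delta$ by $\delta/N$ makes the guarantee hold for all atoms simultaneously, at a cost polylogarithmic in $N$.

\subsection{Limits on crosstalk and gate time}

Neither threshold can be raised, and the logarithm cannot be removed.

\begin{theorem}\label{lower}
Consider shift-free arrays with $N\ge2$ and $a_{ii}=1$, and the layer that applies $I$ to half of the atoms and $X$ to the rest.

(a) For $\kappa=1$, no program has error $\delta\le1/4$.

(b) For $\eta=1$, fix any $\kappa>0$ and any duration $T$. If $N$ is large enough, no deterministic program of duration $T$ has error $\delta\le1/4$.

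(c) For $0<\kappa<1$, every program with error $\delta$ has duration at least $c_1L-c_2$, where $c_1,c_2>0$ depend only on $\kappa$. This holds even if each atom sees at most one other fiber.
\end{theorem}

Part (b) holds however weak each individual leak is. Randomization is therefore necessary for Theorem~\ref{rand}. Part (c) shows that Theorem~\ref{det} is optimal for shift-free arrays with crosstalk and any fixed gate set containing $I$ and $X$, such as Clifford+$T$. Table~\ref{tab} collects the results.

\begin{table}
\caption{\label{tab}Duration of a layer with error $\delta=e^{-L}$. The first three rows are independent of $N$.}
\begin{ruledtabular}
\begin{tabular}{llcc}
Array & Program & Clifford+$T$ & Any gates\\
\hline
$\kappa<1$ & randomized & $O(L^p)$ & $O(L^p)$\\
$\eta<1$ & deterministic & $O(L^2)$ & $O(L^3)$\\
$\eta<1$, shift-free & deterministic & $\Theta(L)$ & $O(L^2)$\\
$\eta=1$ & deterministic & \multicolumn{2}{c}{unbounded in $N$}\\
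$\kappa=1$ & any & \multicolumn{2}{c}{impossible}
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Discussion}

We have shown that static crosstalk, interference and light shifts set no floor on the error of parallel single-qubit gates in a fiber array. At bounded total power, the only requirement is that each atom's own fiber be its strongest. This requirement does not tighten with the number of atoms or with the target accuracy. In contrast to calibrated compensation, no transfer coefficient is ever measured, and the coefficients may change freely between runs.

Future work could close the gap between the lower bound $L$ and the upper bounds for continuous angles and for arrays with light shifts. It is also open whether the exponent in Theorem~\ref{rand} can be made independent of $\kappa$ and $K$.

The scope of the results should be kept in mind. We report no experiment or simulation, and we do not claim a higher measured fidelity than Ref.~\cite{li}. The constants are not optimized. Those of Theorem~\ref{rand} grow very quickly with $r$, so that theorem locates the threshold without giving a practical sequence near it. The model omits photon scattering, atomic motion during a sequence, and the rise time of the modulators. If such effects add error at a rate $\Gamma\ll1$, a layer of duration $T$ acquires an additional error $O(\Gamma T)$. Choosing $\delta=\Gamma$ then gives a total error of $\Gamma$ times a power of $\ln(1/\Gamma)$. The longer sequences therefore help when coherent addressing errors dominate, which favors cold atoms and large Raman detunings.

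\section{Methods}

We fix an atom $i$ and omit its index from $a_{ij}$, $b_{ij}$ and $c_{ij}$. The norm is the operator norm, so errors in a product of unitaries add at most linearly.

\subsection{Inversion of an unknown block}

Every $W\in\mathrm{SU}(2)$ can be written as
\begin{equation}\label{euler}
W=R_z(\chi)R_x(\vartheta)R_z(\chi'),\qquad 0\le\vartheta\le\pi .
\end{equation}
Here $\vartheta$ is the polar angle of the Bloch vector of $W|0\rangle$. The following lemma and its proof are adapted from Ref.~\cite{cedzich}.

\begin{lemma}\label{inv}
For each $n\ge1$ there is a word with $2n-1$ copies of $W$ that lies within $2\cos^n(\vartheta/2)$ of $W^\dagger$ for every $W$.
\end{lemma}

\begin{proof}
Put $\zeta=e^{-i\pi/n}$ and
\[
J(z)=\prod_{k=0}^{n-1}W\,\mathrm{diag}(z\zeta^k,z^{-1}\zeta^{-k}).
\]
Since $\zeta^n=-1$, cyclicity of the trace gives $\tr J(\zeta z)=-\tr J(z)$. The trace is a Laurent polynomial with powers between $-n$ and $n$, so it contains only $z^n$ and $z^{-n}$. Both coefficients have modulus $|W_{00}|^n=\cos^n(\vartheta/2)$. The matrix $J=J(1)$ is a word that begins with $W$, and $J^2+I=(\tr J)J$ by the Cayley--Hamilton theorem. Hence $-W^\dagger J^2$ is the required word, where $-I=R_z(2\pi)$.
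\end{proof}

In a shift-free array the inverse is available exactly. One plays $W$ backwards, with all Raman phases advanced by $\pi$ and all virtual rotations negated.

\subsection{Rounding of rotation angles}

We use Theorems 3 and 5 of Ref.~\cite{gslw}, with their variable $x=\cos(y/2)$, in the following form. Let $f(y)=\sum_{|k|\le m}f_ke^{iky}$ have real coefficients and satisfy $|f|\le1$. Then there is a word with $2m$ copies of $R_x(y)$ whose components along $I$ and $-iX$ are $\re f(y)$ and $\im f(y)$ for all $y\in[0,\pi]$.

\begin{lemma}\label{round}
Let $\alpha$ be a step function on $(0,\pi)$ with at most one jump. Let $0<g\le1$ and $\ell=\ln(1/g\delta)$. There is a word with $O(g^{-4}\ell^2)$ copies of $W$ that lies within $\delta$ of
\[
R_z(\chi)\,R_x(\alpha(2\vartheta))\,R_z(-\chi)
\]
whenever $2\vartheta\in(0,\pi)$ is at least $g$ away from $0$, $\pi$ and the jump. With exact inverses, $O(g^{-2}\ell)$ copies suffice.
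\end{lemma}

\begin{proof}
Put $f_*(y)=e^{i\alpha(y)/2}$ on $(0,\pi)$, and extend it with period $2\pi$ so that $f_*(-y)=\overline{f_*(y)}$. Let $f$ be its convolution with the probability density proportional to $\cos^{2m}(y/2)$. Then $f$ has degree at most $m$, real coefficients, and modulus at most one. The mean of $\cos^{2m}(y/2)$ is $4^{-m}\binom{2m}{m}\ge1/(2m+1)$. The density therefore has weight at most $(2m+1)e^{-mg^2/4}$ outside $[-g,g]$.

Let $U$ be the word for $f$ and let $V=R_x(\alpha(y))$. At the admissible values of $y$,
\begin{align*}
\|U-V\|^2&=2-\tr(U^\dagger V)=2-2\re(f\bar f_*)\\
&\le2|f-f_*|\le4(2m+1)e^{-mg^2/4}.
\end{align*}
This is at most $\delta^2/4$ for some $m=O(g^{-2}\ell)$.

Equation~(\ref{euler}) gives
\[
WR_z(\pi)W^\dagger R_z(-\pi)=R_z(\chi)R_x(2\vartheta)R_z(-\chi).
\]
Substituting this product for $R_x(y)$ sets $y=2\vartheta$ and conjugates $U$ by $R_z(\chi)$. Finally, replace each of the $2m$ inverses by Lemma~\ref{inv}, with accuracy $\delta/4m$. Since $\cos^n(\vartheta/2)\le e^{-ng^2/32}$, some $n=O(g^{-2}\ell)$ suffices.
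\end{proof}

\subsection{Decomposition of a gate layer}

We prove Proposition~\ref{prop} in three steps.

\emph{Common rotations.} By Eq.~(\ref{marker}), the polar angle of $B_+$ satisfies $\vartheta<\pi/2$ and $\varepsilon\le\sin\vartheta\le1/4$. Define $\chi_i$ to be the angle $\chi$ of $B_+$ in Eq.~(\ref{euler}), and work from now on in the frame rotated by $\chi_i$. Lemma~\ref{round}, with constant $\alpha$ and $g=2\varepsilon$, gives $R_x(\alpha)$ to any accuracy. Fix one word $G$ that lies within $\varepsilon/16$ of $R_x(\pi/4)$. It contains $O(\varepsilon^{-4}\ln^2(1/\varepsilon))$ markers.

\emph{Masked rotations.} In this frame $v_+$ points along $-y$. The Bloch vector of $B_s|0\rangle$ therefore satisfies $s_in_y\le-\varepsilon$ and $n_z\ge1-\varepsilon/2$. After an exact $R_x(\pi/4)$, its height would be $(n_y+n_z)/\sqrt2$. This is at most $(1-\varepsilon)/\sqrt2$ for $s_i=+1$, and at least $(1+\varepsilon/2)/\sqrt2$ for $s_i=-1$. Using $G$ moves the Bloch vector by at most $\varepsilon/8$. Since $1/(2\sqrt2)-1/8>1/5$ and $|v_s|\le1/4$, the polar angle $\vartheta'$ of $GB_s$ obeys
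\[
\varepsilon/5\le s_i(\vartheta'-\pi/4)\le0.27 .
\]
Apply Lemma~\ref{round} to $W=GB_s$ with $g=2\varepsilon/5$, taking $\alpha=\pi$ below $\pi/2$ and $\alpha=0$ above it. The resulting word $P_s$ approximates $I$ if $s_i=+1$. If $s_i=-1$, it approximates a $\pi$ rotation about some equatorial axis. That axis cancels in the product
\begin{equation}\label{masked}
P_sR_z(\theta+\pi)P_sR_z(-\pi),
\end{equation}
which equals $R_z(s_i\theta)$ up to twice the error of $P_s$. At accuracy $\delta$ this takes $O(\varepsilon^{-8}\ln^2(1/\varepsilon)\ln^2(1/\varepsilon\delta))$ markers. For fixed $\varepsilon$ in a shift-free array it takes $O(L)$.

\emph{Arbitrary gates.} Up to a phase, each target has an Euler decomposition
\[
V_j=R_z(\theta_{j1})R_x(\tfrac\pi2)R_z(\theta_{j2})R_x(-\tfrac\pi2)R_z(\theta_{j3})
\]
with angles in $[-\pi,\pi]$. Any such angle lies within $\pi2^{-m}$ of a sum $\pi\sum_{k=1}^m\pm2^{-k}$. The $k$th signs of all atoms form a mask. Each of the three $z$ stages is thus a product of $m=O(L)$ masked rotations, with truncation error at most $\delta/6$.

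If $q<L$, we treat the distinct angles one at a time instead. The product $R_z(\theta/2)R_z(s_j\theta/2)$ is $R_z(\theta)$ where $s_j=+1$ and $I$ elsewhere, so $3q$ masked rotations suffice. In both cases the layer has $O(\min(q,L))$ factors. Executing each with error a small multiple of $\delta/L$ proves the proposition. \qed

\subsection{Walsh-coded markers}

Both constructions of markers rest on one estimate.

\begin{lemma}\label{dom}
Let complex numbers $w_j$ satisfy $|w_i|-\sum_{j\ne i}|w_j|\ge\mu$ and $\sum_j|w_j|\le K'$, where $0<\mu\le1\le K'$. Suppose that
\[
v_s=\nu\Big(\sum_jw_js_j+\xi_s\Big),\quad|\xi_s|\le\frac\mu8,\quad0<|\nu|\le\frac{\mu}{16K'^2}.
\]
Then Eq.~(\ref{marker}) holds with $\varepsilon=\mu|\nu|/2$.
\end{lemma}

\begin{proof}
First, $|v_s|^2\le4K'^2|\nu|^2\le\varepsilon/2$. Next, let $A$ and $A'$ be the sums of $w_j$ over $s_j=s_i$ and over $s_j\ne s_i$, and put $h=|A|+|A'|$. Then $h\ge|A|-|A'|\ge\mu$, and
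\[
\re\big[(A-A')\overline{(A+A')}\big]=|A|^2-|A'|^2\ge\mu h .
\]
Including the errors $\xi_s$ and $\xi_+$,
\[
\frac{s_i\re(v_s\bar v_+)}{|\nu|^2}\ge\mu h-\frac{\mu h}4-\frac{\mu^2}{64}\ge\frac{47}{64}\mu h .
\]
Since $0<|v_+|\le9|\nu|h/8$ and $47/72>1/2$, the claim follows.
\end{proof}

To prove Theorem~\ref{det}, put $\mu=1-\eta$. Choose $N$ orthogonal sign sequences $\sigma_j(1),\dots,\sigma_j(M)$, where $M$ is the least power of two with $M\ge N$. The block $B_s$ has $M$ segments of duration $\tau/M$, with envelopes $e_j=\sigma_j(m)\sqrt{s_j}$. Here $\sqrt{-1}$ is the imaginary unit.

By orthogonality, the time average of $\Omega$ is $\sum_ja_js_j$, and those of $|F|^2$ and $|F'|^2$ are at most $K$. Hence $\int\|H\|\,dt\le2K\tau$, whatever the value of $N$. The Dyson expansion gives $B_s=I-i\int H\,dt+O(K^2\tau^2)$, and so
\[
v_s=2\overline{(B_s)_{00}}(B_s)_{10}=-i\tau\Big(\sum_ja_js_j+O(K^2\tau)\Big).
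\]
Take $\tau$ to be a sufficiently small absolute multiple of $\mu/K^2$. Then $n_z>0$, and Lemma~\ref{dom} applies with $w_j=a_j$ and $K'=K$. The margin $\mu\tau/2$ depends only on $\eta$ and $K$, so Proposition~\ref{prop} proves the theorem. \qed

For random signs we use the Marcinkiewicz--Zygmund inequality \cite{ren}. Write $\|\cdot\|_u$ for the $u$th-moment norm, and let $C$ denote absolute constants. For independent centered variables $\xi_m$ and $u\ge2$,
\[
\Big\|\sum_m\xi_m\Big\|_u\le C\sqrt u\,\Big(\sum_m\|\xi_m\|_u^2\Big)^{1/2}.
\]
With independent uniform signs on the channels, this gives $\|F\|_u,\|F'\|_u\le C\sqrt{uK}$. By H\"older's inequality, any quantity $Q$ bounded by a product of $2r$ such field moduli has $\|Q\|_u\le(CruK)^r$. Apply the inequality again to the mean $\langle Q\rangle$ of $M$ independent samples, and then use Markov's inequality. With probability at least $1-e^{-u}$,
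\begin{equation}\label{conc}
|\langle Q\rangle-\mathbb EQ|\le C\sqrt{u/M}\,(CruK)^r .
\end{equation}

Take $r=1$, $u=O(L)$ and $M=O(L^3)$. With probability at least $1-\delta$, the averages of $\Omega$, $|F|^2$ and $|F'|^2$ are then within $\mu/16$ of their Walsh values for all $O(L)$ masks. The preceding proof applies with adjusted constants, which gives the randomized version of Theorem~\ref{det}.

\subsection{Multiphoton markers}

We now prove Theorem~\ref{rand}. Constants in this subsection may depend on $\kappa$ and $K$. Choose an odd $r\ge3$ with $\kappa^{r-1}K\le1/2$, and put $w_j=a_j|a_j|^{r-1}$. Then
\[
\sum_{j\ne i}|w_j|\le(\kappa|a_i|)^{r-1}K\le|w_i|/2 .
\]
These weights satisfy the hypotheses of Lemma~\ref{dom} with $\mu=1/2$ and $K'=K^r$.

\emph{Random codes.} The following estimator is in the spirit of the random-sign moment estimators of Ref.~\cite{ams}. One sample consists of independent uniform sign vectors $\sigma^{(1)},\dots,\sigma^{(r)}$ and $z^{(1)},\dots,z^{(r-1)}$. Put $z_j^{(r)}=s_j\prod_{l<r}z_j^{(l)}$. Pulse $l$ has the envelopes
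\[
e_j=\sigma_j^{(l)}\sqrt{z_j^{(l)}}\sqrt{\omega_l},\qquad\omega_1=1,\quad\omega_l=e^{i\pi/2}\ \ (l\ge2).
\]
Denote its coupling and detuning by $\Omega_l$ and $\Delta_l$. Regard complex numbers as equatorial vectors, and define
\[
Q(\Omega_1,\dots,\Omega_r)=\Omega_r\times(\cdots\times(\Omega_2\times\Omega_1)).
\]
This vector is equatorial because $r$ is odd. It is real-linear in each argument, and $|Q|\le\prod_l|\Omega_l|$.

Averaging over the $\sigma^{(l)}$ replaces each $\Omega_l$ by $\omega_l\sum_ja_jz_j^{(l)}$. The expectation of $\prod_lz^{(l)}_{j_l}$ is $s_j$ if all indices equal $j$, and zero otherwise. Therefore
\begin{equation}\label{mean}
\mathbb EQ=\sum_js_j\,Q(\omega_1a_j,\dots,\omega_ra_j)=\pm\sum_jw_js_j ,
\end{equation}
where the sign is $(-1)^{(r-1)/2}$. The last step uses $\mathbf b\times(\mathbf b\times\mathbf a)=-|\mathbf b|^2\mathbf a$ for $\mathbf b\perp\mathbf a$.

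Draw $M=O(L^{2r+1})$ independent samples. Equation~(\ref{conc}), the moment bounds on the fields, and a union bound over masks and pulses give two facts with probability at least $1-\delta$. For every mask in use, $|\langle Q\rangle-\mathbb EQ|\le1/32$. For every pulse, $\|H\|\le\Lambda$, where $1\le\Lambda=O(L)$ is a known bound. We assume both facts from now on.

\emph{Isolating the term of order $r$.} Put $x_l=-\frac i2(\re\Omega_lX+\im\Omega_lY)$ and $h_l=-\frac i2\Delta_lZ$. Playing pulse $l$ for a time $\tau$, with Raman phase $0$ or $\pi$, gives the letters
\[
E_l^\pm=\exp[\tau(h_l\pm x_l)].
\]
For a product $\mathcal W$ of letters, let $\widetilde{\mathcal W}$ be the reversed product with all signs exchanged. Define $\mathcal W_1=E_1^+$ and $\mathcal W_l=E_l^+\mathcal W_{l-1}E_l^-\widetilde{\mathcal W}_{l-1}$. If all $h_l$ vanish, these are nested group commutators, and
\[
\log\mathcal W_r=\tau^r\mathcal C+O(\tau^{r+1}),\quad\mathcal C=[x_r,[\dots,[x_2,x_1]]].
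\]
The matrix $\mathcal C$ equals $-\frac i2(\re Q\,X+\im Q\,Y)$.

Light shifts add transverse terms of lower order. We remove them by repeated symmetrization, as in concatenated decoupling \cite{cdd}. Treat $x_l$ and $h_l$ as free generators of a Lie algebra graded by degree. Let $\gamma_m$ reverse the sign of every $x_l$ with $l\ne m$. These maps generate a finite abelian group $\mathcal G$ that sends letters to letters. Because $r$ is odd, a Lie monomial is $\mathcal G$-invariant exactly when all the $x_l$ occur an even number of times, or all occur an odd number of times. Every other monomial averages to zero over $\mathcal G$.

Suppose that $\log\mathcal W$ is invariant through degree $k-1$. Write it as $S+S'$ plus terms of degree above $k$, where $S$ is invariant and $S'$ is the noninvariant part of degree $k$. In the Baker--Campbell--Hausdorff series for $\prod_{\gamma\in\mathcal G}\gamma(\mathcal W)$, the terms $\gamma(S')$ sum to zero. Brackets of $S$ with itself vanish, and brackets involving $S'$ have degree above $k$. The logarithm of this product is thus $|\mathcal G|S$ through degree $k$.

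Starting from $\mathcal W_r$, apply this operation $r$ times. The result $\mathcal W_*$ has a number of letters that depends only on $r$, and its logarithm is invariant through degree $r$. Its all-even monomials commute with $Z$ and are therefore diagonal. Its all-odd monomials of degree at most $r$ contain each $x_l$ once and no $h_l$. Their sum can thus be computed with all $h_l=0$. It equals $\lambda\tau^r\mathcal C$ with $\lambda=|\mathcal G|^r$, since each round multiplies it by $|\mathcal G|$. For small $\tau\Lambda$ we obtain
\begin{equation}\label{sample}
\mathcal W_*=D+\lambda\tau^r\mathcal C+O\big((\tau\Lambda)^{r+1}\big),
\end{equation}
where $D$ is a diagonal unitary and $\|D-I\|=O(\tau\Lambda)$.

\emph{The marker.} Let $B_s$ be the product of $\mathcal W_*$ over the $M$ samples. Take $\tau=c_0/(M\Lambda^{r+1})$ with a small constant $c_0$, so that $B_s$ has duration at most one. Expand the product using Eq.~(\ref{sample}). Products of the $D$ factors are diagonal and equal $I+O(M\tau\Lambda)$. Hence
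\[
(B_s)_{10}=-\tfrac i2\lambda M\tau^r\langle Q\rangle+O\big(M^2(\tau\Lambda)^{r+1}\big),
\]
and $(B_s)_{00}=1+O(M\tau\Lambda)$. Since $|\langle Q\rangle|=O(\Lambda^r)$, it follows that
\[
v_s=-i\lambda M\tau^r\big(\langle Q\rangle+O(c_0)\big).
\]
For small enough $c_0$ we have $n_z>0$. By Eq.~(\ref{mean}), Lemma~\ref{dom} then applies with $|\nu|=\lambda M\tau^r$. The inverse margin is $O(M^{r-1}\Lambda^{r(r+1)})$, which is polynomial in $L$. Each marker has $O(M)$ segments. Proposition~\ref{prop} now proves Theorem~\ref{rand}. \qed

\subsection{Lower bounds}

We prove Theorem~\ref{lower}. All arrays below have $c_{ij}=b_{ij}$, and atoms that are not mentioned see only their own fiber. Equation~(\ref{error}) implies $|\langle1|U|0\rangle|\le\delta$ for the target $I$, and $|\langle0|U|0\rangle|\le\delta$ for the target $X$, regardless of reference phases. Let atoms 1 and 2 have these two targets, respectively.

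\emph{Part (a).} Give both atoms the row $b=(1,1,0,\dots)$. Their propagators coincide, so the two conditions exclude each other. They cannot both hold with probability at least $3/4$. \qed

\emph{Part (b).} Choose an integer $m\ge2$ with $m^{-2}\le\kappa$. Take $m^2$ weights $t_k=\pm1/m$, of which $(m^2+m)/2$ are positive. Then $\sum t_k=\sum t_k^2=1$ and $\sum|t_k|=m$.

For a given program, define the paths $\Theta_{jk}(t)=\int_0^te_je_k\,dt'$ on $[0,T]$. They start at zero and are 1-Lipschitz. By the Arzel\`a--Ascoli theorem, each is uniformly within $\rho$ of one of finitely many representative paths, whose number depends only on $T$ and $\rho$. Color each pair $\{j,k\}$, including $j=k$, by its representative.

Apply the pigeonhole principle, Ramsey's theorem and its bipartite version \cite{ramsey}. For large $N$ they give a set $J_0$ of $m^2$ channels with target $I$, and a set $J_1$ of $m^2$ channels with target $X$, with the following property. On their union, the color of $\{j,k\}$ depends only on whether $j=k$ and on which sets contain $j$ and $k$. Call the two diagonal representatives $\Theta^0$ and $\Theta^1$, and the one between the sets $\Theta^\times$.

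Give one atom of $J_0$ the coefficient 1 on its own channel and the coefficients $t_k$ on $J_1$. Give one atom of $J_1$ the coefficient 1 on its own channel and the coefficients $t_k$ on $J_0$. This array has summed crosstalk 1 and pairwise crosstalk $m^{-2}$, and it satisfies Eq.~(\ref{bounds}). Since $\sum_{k\ne l}t_kt_l=0$, the integral $\int_0^t\Omega\,dt'$ of either atom lies within $\rho(1+m)^2$ of the same path $\Theta^0+2\Theta^\times+\Theta^1$.

The two Hamiltonians $H,H'$ have norm at most $(1+m)^2/2$. Integrating $U'^\dagger U-I=-i\int U'^\dagger(H-H')U\,dt$ by parts gives
\[
\|U-U'\|\le\rho(1+m)^2\big[1+T(1+m)^2\big].
\]
Choose $\rho$ so that this is below $1/4$. The two transition amplitudes cannot then have moduli at most $1/4$ and at least $\sqrt{15}/4$, as the targets require. \qed

\emph{Part (c).} The argument follows the polynomial method \cite{beals}. Give atoms 1 and 2 the rows $(1,x,0,\dots)$ and $(x,1,0,\dots)$, and put
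\[
p_1(x)=\mathbb E|\langle1|U_1|0\rangle|^2,\qquad p_2(x)=\mathbb E|\langle0|U_2|0\rangle|^2 .
\]
The expectation is over any randomness in the program. For $x\in[0,\sqrt\kappa]$ the array is admissible, so $p_k\le\delta^2+\delta\le2\delta$. At $x=1$ the rows coincide, so $p_1(1)+p_2(1)=1$.

The Hamiltonians are polynomials in $x$, with norm at most $(1+|x|)^2/2$ for complex $x$. For a program of duration $T$, each $p_k$ therefore extends to an entire function bounded by $e^{T(1+|x|)^2}$. Put $\varrho=8/\sqrt\kappa$ and $A=e^{T(1+\varrho)^2}$. By Cauchy's estimates, the Taylor polynomial of degree $n$ approximates $p_k$ within $A\varrho^{-n}$ on $[0,1]$. By Chebyshev's extremal inequality, a polynomial of degree $n$ bounded by one on $[0,\sqrt\kappa]$ is at most $(4/\sqrt\kappa)^n=(\varrho/2)^n$ at $x=1$. Hence
\[
p_k(1)\le2\delta(\varrho/2)^n+2A\,2^{-n}.
\]
Take $n=\lceil\log_2(8A)\rceil$, so that the last term is at most $1/4$. One of the $p_k(1)$ is at least $1/2$, which forces $(\varrho/2)^n\ge1/(8\delta)$. Since $n\le4+T(1+\varrho)^2/\ln2$, this gives $T\ge c_1L-c_2$. \qed

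\end{document}
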